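\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Sharp Upper Bounds for the Freeness Defect]
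{On Sharp Upper Bounds for the Freeness Defect of Projective Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^2$ be a reduced complex plane curve of degree $d$, with complement $U$, total Milnor number $\mu$ and freeness defect $\nu(C)$. Zhang proved that $\nu(C)\leq\chi(U)$ when $C$ is irreducible. We prove that
$\nu(C)\leq\frac34(\chi(U)+d-1)-\frac12\sqrt{\mu}$
for every reduced curve with $\chi(U)>d\geq5$. The integer part of this bound is attained in every such degree. In even degree, Zhang's bound is attained for all $1\leq\chi(U)<d$.

We also bound $\chi(U)-\nu(C)$ from below in terms of the genus and the gonality, for irreducible curves which have even degree or whose complement contains no affine line.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\in S=\CC[x,y,z]$ be a reduced homogeneous polynomial of degree $d$. Put $C=V(f)\subset\PP^2$ and $U=\PP^2\setminus C$. Let $N(f)$ be the quotient of the saturation of the Jacobian ideal $J_f$ by $J_f$. The freeness defect
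\[
\nu(C):=\max_m\ \dim_\CC N(f)_m
\]
is $0$ for free curves and $1$ for nearly free curves (see \cite{DS18,Dim24}). We write $\mu$ and $\tau$ for the total Milnor and Tjurina numbers of $C$, so that
\begin{equation}\label{eq; chi}
\chi(U)=d^2-3d+3-\mu .
\end{equation}
We ask how large $\nu(C)$ can be when the topology of $C$ is given.

Walther \cite{Wal17} bounded the graded pieces of $N(f)$ by Hodge numbers of the Milnor fiber. Dimca and Sticlaru \cite{DS18} used this to prove many cases of their conjecture that rational unibranched curves are free or nearly free. Zhang settled the conjecture by the following inequality.

\begin{theo}[{\cite[Theorem~1.2]{Zha26}}]\label{theo; Zhang}
If $C$ is irreducible of degree $d\geq2$ and geometric genus $g$, with $b_p$ branches at $p$, then
\[
\nu(C)\leq\chi(U)=1+2g+\sum_{p\in\Sing C}(b_p-1).
\]
\end{theo}

A second bound is available when $f$ has no Jacobian syzygy of degree less than $(d-2)/2$. Then $\nu(C)=\lceil\frac34(d-1)^2\rceil-\tau$ by \cite[Theorem~1.2]{Dim19}. The local inequality $3\mu_p<4\tau_p$, proved in \cite{AABM21,GH20} for branches and by Almir\'on \cite{Alm22} in general, then gives $\nu(C)\leq\frac34(\chi(U)+d-2)+\frac14$. This argument does not apply when there is a syzygy of lower degree, because $\nu(C)$ is then larger than $\lceil\frac34(d-1)^2\rceil-\tau$.

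Our main result assumes nothing about the syzygies or the number of components.

\begin{theo}\label{theo; main}
Let $C$ be a reduced plane curve of degree $d\geq5$ with $\chi(U)>d$. Then
\[
\nu(C)\ \leq\ \frac34\bigl(\chi(U)+d-1\bigr)-\frac12\sqrt\mu
\ =\ \chi(U)-\frac{(d-3)^2-(\sqrt\mu-1)^2-2}{4}.
\]
\end{theo}

By \eqref{eq; chi}, the bound depends only on $d$ and $\chi(U)$. For $d\geq6$ it is strictly smaller than $\chi(U)$ in the whole range $d+2\leq\chi(U)\leq d^2-3d+3$. The next statement shows that the bound is sharp, and that Theorem~\ref{theo; Zhang} cannot be improved when $d$ is even and $\chi(U)<d$.

\begin{theo}\label{theo; sharp}
\textup{(1)} Let $d\geq5$ and let $p$ be an integer with $0\leq2p<d-2$. There is an irreducible curve of degree $d$ with $\mu=4p^2$ whose freeness defect is the integer part of the bound in Theorem~\ref{theo; main}.

\textup{(2)} Let $g,\beta\geq0$ and let $d\geq\max\{4,2g+2\beta+2\}$ be even. There is an irreducible curve of degree $d$ and genus $g$ with $\sum(b_p-1)=\beta$ and $\nu(C)=\chi(U)$. In particular, for even $d\geq4$ this equality occurs for every value $1\leq\chi(U)\leq d-1$.
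\end{theo}

The curves in (2) are double covers of $\PP^1$. This suggests that for curves of higher gonality there is an improvement independent of the degree. Let $\tC\subset X$ be the smooth strict transform of an irreducible curve $C$ on a blow-up $X$ of $\PP^2$, and set
\[
v(C):=\vol(K_X+\tC)=\lim_{n\to\infty}\frac{2\,h^0\bigl(X,n(K_X+\tC)\bigr)}{n^2}.
\]
This number does not depend on $X$.

\begin{theo}\label{theo; gonality}
Let $C$ be irreducible, and let its normalization have genus $g\geq2$ and gonality $\gamma$. Assume that $d$ is even, or that $U$ contains no closed curve isomorphic to the affine line. Then
\[
\nu(C)\leq\chi(U)-\frac{v(C)-2}{4}.
\]
Moreover $v(C)\geq\frac{\gamma-2}{\gamma+1}(2g-2)$, and $v(C)\geq g-2$ if $\gamma\geq3$.
\end{theo}

\begin{coro}
Under the assumptions of Theorem~\ref{theo; gonality},
\[
\nu(C)\leq\frac32\cdot\frac{\gamma+2}{\gamma+1}\,(g-1)+\sum_{p\in\Sing C}(b_p-1)+\frac72 .
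\]
If $\nu(C)=\chi(U)$, then $C$ is hyperelliptic or $g\leq4$.
\end{coro}

Thus the coefficient $2$ of the genus in Theorem~\ref{theo; Zhang} is replaced by one that tends to $3/2$ as $\gamma$ grows. Every smooth curve of degree $d\geq4$ attains the integer part of this bound, since $\gamma=d-1$ and $\nu(C)=\lceil\frac34(d-1)^2\rceil$.

We have not proved the first inequality of Theorem~\ref{theo; gonality} when $d$ is odd and $U$ contains an affine line. Remark~\ref{rema; odd} gives a weaker bound in that case. We also do not determine the exact maximum of $\nu(C)$ for every pair $(d,\chi(U))$.

The proofs combine three numerical constraints. In \S\ref{sec; syzygy} we lift logarithmic vector fields to a log resolution $(X,D)$, and bound $\chi(U)-\nu(C)$ from below by a self-intersection number. Syzygies of low degree are controlled there by the Bogomolov--Sommese theorem. In \S\ref{sec; points} we estimate $(K_X+D)^2$ in terms of $d$ and $\mu$. In \S\ref{sec; double} we obtain a further constraint in even degree from the double plane branched along $C$. The theorems are deduced in \S\ref{sec; proofs}.

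\section{Logarithmic Vector Fields and the First Numerical Constraint}
\label{sec; syzygy}

Let $\AR(f)$ be the module of Jacobian syzygies of $f$, and let $\md(f)$ be its initial degree. The sheaf $\cT:=\Der_{\PP^2}(-\log C)$ is locally free of rank $2$, and
\[
H^0(\cT(m-1))=\AR(f)_m,\quad c_1(\cT(-1))=1-d,\quad c_2(\cT(-1))=(d-1)^2-\tau
\]
(see \cite{DSe14}). Put $s:=\min\{\md(f),\lfloor(d-1)/2\rfloor\}$. By \cite[Theorem~1.2]{Dim19},
\begin{equation}\label{eq; nu}
\nu(C)=(d-1)^2-s(d-1-s)-\tau=c_2(\cT(s-1)).
\end{equation}
In particular,
\begin{equation}\label{eq; lower}
\nu(C)\geq\left\lceil\tfrac34(d-1)^2\right\rceil-\tau .
\end{equation}

Let $\pi\colon X\to\PP^2$ be the minimal sequence of blow-ups for which the strict transform $\tC$ is smooth and $D:=\pi^{-1}(C)_{\rm red}$ has simple normal crossings. Write $K=K_X$, and let $H$ be the pull-back of a line.

\begin{defi}
A \emph{twig} is a chain $E_1,\dots,E_k$ of $\pi$-exceptional curves with $E_1\cdot(D-E_1)=1$ and $E_i\cdot(D-E_i)=2$ for $i>1$. Let $\Bk$ be the $\QQ$-divisor supported on the twigs with $\Bk\cdot E=(K+D)\cdot E$ for every twig component $E$. Set
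\[
P:=K+D-\Bk .
\]
\end{defi}

The divisor $\Bk$ is the bark of \cite{Fuj82}. We have $P\cdot H=d-3$ and
\begin{equation}\label{eq; P}
P^2=(K+D)^2-\Bk^2\geq(K+D)^2 .
\end{equation}

The maximal twigs are pairwise disjoint. By the minimality of $\pi$, their components satisfy $E_i^2\leq-2$. For a maximal twig, the inverse $(a_{ij})$ of the matrix $(-E_i\cdot E_j)$ is given by
\[
a_{ij}=a_{ji}=\frac{\det[E_1,\dots,E_{i-1}]\cdot\det[E_{j+1},\dots,E_k]}{\det[E_1,\dots,E_k]}\qquad(i\leq j).
\]
Here $\det[\ \cdot\ ]$ is the determinant of minus the intersection matrix of a chain. It is $1$ for the empty chain, and it increases strictly when the chain is extended. Hence
\begin{equation}\label{eq; twig}
a_{ij}>0,\qquad a_{1i}\leq a_{ii},\qquad a_{1i}<1,\qquad a_{1k}\leq\tfrac12 .
\end{equation}
Since $(K+D)\cdot E_1=-1$ and $(K+D)\cdot E_i=0$ for $i>1$, the part of $\Bk$ on this twig is $\sum a_{1i}E_i$.

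The proof of the first constraint uses two known ideas. One is the comparison of second Chern classes on a resolution, as in \cite{Wah93}. The other is Bogomolov's bound on line subbundles, as used in \cite{Miy77}.

\begin{prop}\label{prop; first}
Let $C$ be reduced of degree $d\geq4$. If $P^2>0$, then
\[
\nu(C)\leq\chi(U)-\frac{P^2-1}{4}.
\]
\end{prop}

\begin{proof}
Let $\cW=T_X(-\log D)$, so that $c_1(\cW)=-(K+D)$ and $c_2(\cW)=\chi(U)$. Local sections of $\cT$ define rational sections of $\cW$. For an exceptional curve $E$, let $n_E$ be the least order along $E$ of the sections coming from the stalk $\cT_{\pi(E)}$. Put $\Sigma=\sum n_EE$.

Choose $n$ such that $\cT(n)$ is globally generated. A general section $\xi$ of $\cT(n)$ has a finite zero scheme disjoint from $\Sing C$, and it has order exactly $n_E$ along each $E$. It therefore defines a section of $\cW(nH-\Sigma)$ with finite zero scheme. Counting zeros gives
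\[
c_2(\cT(n))\leq c_2(\cW(nH-\Sigma)).
\]
Both sides have the form $n^2+(3-d)n+\text{const}$, so this inequality holds for every integer $n$. Take $n=s-1$, and set $B=(s-1)H-\Sigma$ and $A=K+D-B$. By \eqref{eq; nu},
\begin{equation}\label{eq; AB}
\nu(C)\leq c_2(\cW(B))=\chi(U)-A\cdot B .
\end{equation}

Let $E$ be a twig component. In the exact sequence
\[
0\longrightarrow\cO_E\longrightarrow\cW|_E\longrightarrow\cO_E(-K-D)\longrightarrow0
\]
the quotient has degree $0$ or $1$. Since $\xi$ gives a nonzero section of $\cW(B)|_E$, we get $B\cdot E\geq(K+D)\cdot E$, that is, $A\cdot E\leq0$.

Write $A=\bar A+A'$, where $A'$ is supported on the twigs and $\bar A$ is orthogonal to their components. On a maximal twig put $u_i=-A\cdot E_i$. These are nonnegative integers, and the part of $A'$ on the twig is $\sum_{i,j}u_ia_{ij}E_j$. So $A'$ is effective. By \eqref{eq; twig}, the contribution of the twig to $A'\cdot(\Bk-A')$ is
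\[
\sum_{i,j}u_iu_ja_{ij}-\sum_iu_ia_{1i}\ \geq\ \sum_iu_i(a_{ii}-a_{1i})\ \geq\ 0 .
\]
With $M:=2\bar A-P$ we obtain
\[
A\cdot B=\bar A\cdot(P-\bar A)+A'\cdot(\Bk-A')\geq\tfrac14(P^2-M^2).
\]
By \eqref{eq; AB} it remains to show that $M^2\leq1$.

We have $M\cdot H=d-1-2s\geq0$. If $M\cdot H\leq1$, the Hodge index theorem gives $M^2\leq1$. Suppose that $M\cdot H\geq2$. Then $s=\md(f)$, so $\cT(s-1)$ has a nonzero section. By the definition of $\Sigma$, it lifts to a section of
\[
\cW(B)\simeq\Omega^1_X(\log D)\otimes\cO_X(-A).
\]
The Bogomolov--Sommese theorem \cite[Corollary~6.9]{EV92} says that an invertible subsheaf of $\Omega_X^1(\log D)$ has Iitaka dimension at most $1$. Thus $A$ is not big. If $M^2$ were positive, then $M$ and $P$ would both have positive square and positive degree on $H$, so both would be big. Then $A=\frac12(M+P)+A'$ would be big. Hence $M^2\leq0$.
\end{proof}

\section{Infinitely Near Points and the Second Numerical Constraint}
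\label{sec; points}

Let $p\in\Sing C$ have multiplicity $m$ and Milnor number $\mu_p$. For a center $q$ of $\pi$ equal or infinitely near to $p$, we use the following notation:
\begin{itemize}
\item $m_q\geq1$ is the multiplicity at $q$ of the strict transform of $C$;
\item $\epsilon_q$ is the number of exceptional curves through $q$;
\item $e_q$ is the total transform on $X$ of the exceptional curve of $q$.
\end{itemize}
Thus $\epsilon_p=0$. We call $q$ \emph{free} if $\epsilon_q=1$ and \emph{satellite} if $\epsilon_q=2$. Set
\[
\phi_p:=\sum_{q\text{ free}}(m_q-1),\qquad M_p:=2m-3+\phi_p\geq1 .
\]
For a branch, $M_p$ is the rough $M$-number of Orevkov \cite{Ore02}. Bounds for the Milnor number like the one below go back to Orevkov and to Borodzik and \.Zo\l\k{a}dek (see \cite{Ore02,Bor09}). We prove the version that we need.

\begin{lemm}\label{lemm; local}
We have
\[
\sum_q(m_q+\epsilon_q-2)^2=\mu_p-M_p
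\quad\text{and}\quad
\mu_p\leq m(m-1+\phi_p)\leq\tfrac14(M_p+2)^2 .
\]
\end{lemm}

\begin{proof}
The reduced exceptional divisor over $p$ is $\sum(1-\epsilon_q)e_q$. Intersecting it with $\tC$ gives $b_p=m-\sum_{q\text{ sat.}}m_q$. Milnor's formula gives $\sum m_q(m_q-1)=\mu_p+b_p-1$. Therefore
\[
\sum_q(m_q+\epsilon_q-2)^2=\sum_qm_q(m_q-1)-3m+4-\phi_p+\sum_{q\text{ sat.}}m_q=\mu_p-M_p .
\]

For the inequality we start with a general observation. Let two smooth germs cross transversally at a point $q$, and let a curve meet them there with intersection numbers $I$ and $I'$. Blow up successively those crossing points of the total transform of the two germs that lie on the strict transform of the curve. We claim that the squares of the multiplicities of the curve at these centers add up to at most $II'$.

Indeed, after the first blow-up the two crossing points carry pairs $(I-m_q,J)$ and $(I'-m_q,J')$ with $J,J'\leq m_q$. By induction on the number of centers, the sum is at most
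\[
m_q^2+(I-m_q)m_q+(I'-m_q)m_q=II'-(I-m_q)(I'-m_q)\leq II' .
\]

Now divide the centers other than $p$ into blocks. The block of a free point $q$ consists of $q$ and the satellite points whose last free predecessor is $q$. Apply the observation to the exceptional curve $E$ through $q$ and a general smooth germ through $q$. The centers that occur are exactly the points of the block, and we have $I\leq m$ and $I'=m_q$. The block contains all the common infinitely near points of $E$ and the curve at $q$. So its multiplicities add up to at least $I$, by Noether's formula. Hence
\[
\sum_{q'\text{ in the block}}m_{q'}(m_{q'}-1)\leq Im_q-I\leq m(m_q-1).
\]
Summing over the blocks, we get $\mu_p\leq\sum m_q(m_q-1)\leq m(m-1)+m\phi_p$. The last inequality of the lemma holds because $m+(m-1+\phi_p)=M_p+2$.
\end{proof}

\begin{prop}\label{prop; second}
For every reduced curve $C$,
\[
(K+D)^2\geq(d-3)^2-(\sqrt\mu-1)^2-1 .
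\]
\end{prop}

\begin{proof}
We have $K+D\sim(d-3)H-\sum(m_q+\epsilon_q-2)e_q$, where the sum runs over all centers. By Lemma~\ref{lemm; local},
\[
(K+D)^2=(d-3)^2-\mu+\sum_pM_p .
\]
The function $t\mapsto\lfloor(t+2)^2/4\rfloor$ is superadditive on the positive integers. Indeed, $(t+t'+2)^2-(t+2)^2-(t'+2)^2=2tt'-4$ is nonnegative unless $t=t'=1$, and in that case the three values are $2$, $2$ and $4$. So Lemma~\ref{lemm; local} gives $4\mu\leq(\sum M_p+2)^2$. This means that $\sum M_p\geq2\sqrt\mu-2$, and the result follows.
\end{proof}

\section{Double Planes: the Third Numerical Constraint}
\label{sec; double}

We write $\rho(V)$ for the Picard number of a surface $V$. The next lemma uses the familiar isotropy argument for disjoint curves of even self-intersection (see for instance \cite{DMP02}).

\begin{lemm}\label{lemm; branch}
Let $V$ be a smooth projective rational surface. Let $R=C_0+E_1+\dots+E_n$ be a smooth divisor on $V$ which is divisible by $2$ in $\Pic V$. Assume that $C_0$ is irreducible of positive genus, and that the $E_i$ are rational curves whose classes are independent in $\Pic V\otimes\FF_2$. Then
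\[
(K_V+R)^2+\rho(V)\geq\vol(K_V+C_0).
\]
\end{lemm}

\begin{proof}
We use induction on $\rho(V)$. The class $K_V+C_0$ is effective, because $h^0(K_V+C_0)$ is the genus of $C_0$. Write $E_i^2=-k_i$. The integer $k_i=-R\cdot E_i$ is even. If $k_i\leq0$, then $E_i$ is nef and $(K_V+C_0)\cdot E_i=k_i-2<0$, which is impossible. So $k_i\geq2$.

The $E_i$ span a totally isotropic subspace of $\Pic V\otimes\FF_2$, on which the intersection form is nondegenerate. Hence $2n\leq\rho(V)$. Set
\[
Q:=K_V+C_0+\sum_i\Bigl(1-\frac2{k_i}\Bigr)E_i .
\]
This class is effective, and it satisfies $Q\cdot E_i=0$ and $Q\cdot C_0\geq0$. Moreover
\[
(K_V+R)^2=Q^2-\sum_i\frac4{k_i}\geq Q^2-2n\geq Q^2-\rho(V).
\]
If $Q$ is nef, then $Q^2=\vol(Q)\geq\vol(K_V+C_0)$ and we are done.

Otherwise let $\Gamma$ be an irreducible curve with $Q\cdot\Gamma<0$. It is not a component of $R$, and it satisfies $\Gamma^2<0$ and $K_V\cdot\Gamma<0$. So $\Gamma$ is a $(-1)$-curve, and
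\[
C_0\cdot\Gamma+\sum_i\Bigl(1-\frac2{k_i}\Bigr)E_i\cdot\Gamma<1 .
\]
Thus $\Gamma$ misses $C_0$, and its total intersection with the curves having $k_i\geq4$ is at most $1$.

Its total intersection with the curves having $k_i=2$ is also at most $1$. If not, there is a nef divisor $2\Gamma+E_i+E_j$ with $k_i=k_j=2$, where we take $i=j$ if $E_i\cdot\Gamma\geq2$. This divisor would be negative on the effective class $Q$.

Since $R\cdot\Gamma$ is even, two cases remain.
\begin{enumerate}
\item[(a)] $\Gamma$ is disjoint from $R$. Let $\sigma\colon V\to V'$ contract $\Gamma$.
\item[(b)] $\Gamma$ meets $R$ transversally in two points, lying on $E_i$ and $E_j$ with $k_i=2$ and $k_j\geq4$. Let $\sigma\colon V\to V'$ contract $\Gamma$ and then $E_i$.
\end{enumerate}
In both cases $R'=\sigma_*R$ is smooth and divisible by $2$. Its rational components remain independent modulo $2$, as one sees by pulling back; in case (b) we have $\sigma^*\sigma_*E_j=E_j+E_i+2\Gamma$.

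The difference $K_V+R-\sigma^*(K_{V'}+R')$ is $\Gamma$ in case (a) and $E_i$ in case (b). Hence $(K_V+R)^2+\rho(V)$ does not change under $\sigma$. The volume of $K_V+C_0$ does not change either, because the contracted curves miss $C_0$. The induction hypothesis finishes the proof.
\end{proof}

\begin{prop}\label{prop; third}
If $C$ is irreducible of even degree and positive genus, then
\[
\nu(C)\leq\chi(U)-\frac{v(C)-2}4 .
\]
\end{prop}

\begin{proof}
Let $V\to X$ be the blow-up of the points where two components of odd multiplicity in $\pi^*C$ meet. Let $R$ be the sum of the components of odd multiplicity in the total transform of $C$ on $V$. Then $R$ is smooth, and $R\sim2L$ for some $L$ because $d$ is even. The curves contracted by $V\to\PP^2$ are part of a basis of $\Pic V$. So Lemma~\ref{lemm; branch} applies to $R$.

Let $Y\to V$ be the double cover branched along $R$, and let $U'\subset Y$ be the preimage of $U$. The surface $U'$ is a finite quotient of the Milnor fiber $F=\{f=1\}$. The anti-invariant part of $H^*(U',\CC)$ is the monodromy eigenspace $H^*(F,\CC)_{-1}$, compatibly with the Hodge filtrations. As in \cite{DS18}, we use two known facts.
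\begin{itemize}
\item $\nu(C)\leq\dim\Gr^1H^2(F,\CC)_{-1}$, where $\Gr$ refers to the Hodge filtration (\cite[Theorem~4.3]{Wal17}; see \cite[\S2]{DS19}).
\item $H^1(F,\CC)_{-1}=0$, since $C$ is irreducible (Zariski; see \cite[Proposition~2.1]{AD15}).
\end{itemize}
The second fact gives $\dim H^2(F,\CC)_{-1}=\chi(U)$. It also gives $H^1(Y,\CC)=0$, because this group is anti-invariant and injects into $H^1(U',\CC)$.

The kernel of $H^2(Y,\CC)\to H^2(U',\CC)$ is spanned by divisor classes. The spaces $H^{2,0}(Y)$ and $H^{0,2}(Y)$ are anti-invariant, since $V$ is rational. Hence the pieces $\Gr^0$ and $\Gr^2$ of $H^2(F,\CC)_{-1}$ both have dimension at least $p_g(Y)$. It follows that
\[
\nu(C)\leq\chi(U)-2p_g(Y).
\]
Finally, $p_g(Y)=\chi(\cO_Y)-1=1+\frac12L\cdot(K_V+L)$ and $K_V^2=10-\rho(V)$. By Lemma~\ref{lemm; branch},
\[
8p_g(Y)=(K_V+R)^2+\rho(V)-2\geq v(C)-2 .\qedhere
\]
\end{proof}

\section{The Proofs of Theorems~\ref{theo; main}, \ref{theo; sharp} and~\ref{theo; gonality}}
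\label{sec; proofs}

\begin{proof}[Proof of Theorem~\ref{theo; main}]
By \eqref{eq; chi}, the hypothesis $\chi(U)>d$ means that $\mu\leq\mu_0:=(d-2)^2-2$. Since $d\geq5$, we have $\sqrt{\mu_0}>d-\frac52>2$. Therefore
\[
(\sqrt\mu-1)^2\leq(\sqrt{\mu_0}-1)^2<\mu_0-(2d-5)+1=(d-3)^2-1 .
\]
By \eqref{eq; P} and Proposition~\ref{prop; second},
\[
P^2\geq(d-3)^2-(\sqrt\mu-1)^2-1>0 .
\]
Proposition~\ref{prop; first} now gives the second form of the bound. The first form follows from \eqref{eq; chi}.
\end{proof}

If $d\geq6$ and $\chi(U)\geq d+2$, the same computation with $\mu_0=(d-2)^2-3$ gives $(\sqrt\mu-1)^2<(d-3)^2-2$. So the bound is then smaller than $\chi(U)$, as stated in the introduction.

The extremal curves are built from the branches studied by Luengo and Pfister \cite{LP90}, who computed their Tjurina numbers. We only need an upper bound, and we include its short proof.

\begin{lemm}\label{lemm; LP}
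Let $p\geq1$ and $k=p+1$. Give $x$ and $z$ the weights $p$ and $k$, and put $G=z^p-x^k$. Let $h\in\CC[x,z]$ be a polynomial whose part $h_0$ of lowest weight has odd weight $w>2pk$ and is not divisible by $G$. Then $\varphi=G^2-h$ defines a branch at the origin with
\[
\mu(\varphi)=(2p-1)(2k-1)+w-2pk,\qquad\tau(\varphi)\leq w-1+p(p-1).
\]
\end{lemm}

\begin{proof}
For $p\geq2$ the germ is a branch with semigroup $\langle2p,2k,w\rangle$ (see \cite{LP90}). For $p=1$ it has type $A_{w-1}$. This gives $\mu(\varphi)$.

Let $I$ be the ideal of the lowest-weight parts of the elements of $(\varphi,\varphi_x,\varphi_z)$. It has colength $\tau(\varphi)$, and it contains $GG_x$ and $GG_z$. Using the elements $2pk\varphi-px\varphi_x-kz\varphi_z$ and $G_z\varphi_x-G_x\varphi_z$, we see that it also contains $h_0$ and $h_1:=G_x(h_0)_z-G_z(h_0)_x$.

In $\CC[x,z]/(G)=\CC[t^p,t^k]$, the elements $h_0$ and $h_1$ are nonzero multiples of $t^w$ and $t^{w+pk-p-k}$. The ideal $(t^w)$ has colength $w$. It does not contain $h_1$, because $pk-p-k\notin\langle p,k\rangle$. So $I+(G)$ has colength at most $w-1$. Finally, $(I+(G))/I$ is a quotient of $\CC[x,z]/(G_x,G_z)$, which has dimension $p(p-1)$.
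\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo; sharp}]
(1) For $p=0$ take a smooth curve. For $p\geq1$ put $k=p+1$, so that $d\geq2k+1$. In the chart $y=1$ take the curve
\[
(z^p-x^k)^2-x^{2k-1}z+\Psi(x,z)=0,
\]
where $\Psi$ is a general form of degree $d$. By Bertini's theorem, its closure $C$ is smooth away from the origin. At the origin Lemma~\ref{lemm; LP} applies with $w=2pk+1$. In particular $C$ is irreducible.

In both cases $\mu=4p^2$, $\tau\leq3p^2+p$ and $\chi(U)\geq3d-6>d$. By \eqref{eq; lower},
\[
\nu(C)\geq\tfrac34(d-1)^2-3p^2-p .
\]
The bound of Theorem~\ref{theo; main} exceeds the right-hand side by $\frac34$. So $\nu(C)$ is its integer part.

(2) Write $d=2k$, $p=k-1$ and $n=2g+2\beta+1<2k$. Let $\psi(x)$ be a monic polynomial of degree $n$ with $2g+1$ simple roots and $\beta$ double roots. Let $C$ be the closure of the affine curve
\[
(y-x^k)^2=\psi(x).
\]
This affine curve is isomorphic to $y^2=\psi(x)$. So $C$ is irreducible of genus $g$, with $\beta$ nodes in the affine part and one branch at infinity. Thus $\chi(U)=n-\beta$.

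In the chart $y=1$, the equation of $C$ is $(z^p-x^k)^2=z^{2k}\psi(x/z)$. Lemma~\ref{lemm; LP} applies with $h_0=x^nz^{2k-n}$ and $w=2k^2-n$. Hence
\[
\tau\leq2k^2-n-1+(k-1)(k-2)+\beta=\left\lceil\tfrac34(d-1)^2\right\rceil-\chi(U).
\]
By \eqref{eq; lower} we get $\nu(C)\geq\chi(U)$, and Theorem~\ref{theo; Zhang} gives equality. The choices $\beta\in\{0,1\}$ realize all the values $1\leq\chi(U)\leq d-1$.
\end{proof}

Two more lemmas are needed for Theorem~\ref{theo; gonality}. The first is a case of Fujita's description of the Zariski decomposition \cite[\S6]{Fuj82}.

\begin{lemm}\label{lemm; nef}
Let $C$ be irreducible of positive genus. Then $\Delta:=P-K-\tC$ is an effective exceptional divisor, and $P\cdot E\geq0$ for every component $E$ of $D$. If $U$ contains no closed curve isomorphic to the affine line, then $P$ is nef.
\end{lemm}

\begin{proof}
By \eqref{eq; twig}, $\Delta$ is effective. Since $h^0(K+\tC)=g$, the class $P$ is effective too. We have $P\cdot\tC\geq2g-2\geq0$, and $P$ has degree zero on the twig components.

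Let $E$ be any other exceptional curve. Suppose that it meets $t$ maximal twigs, and meets the remaining components of $D$ in $u$ points. Then $u\geq1$, and $t\geq2$ if $u=1$, because $E$ is not in a twig. By \eqref{eq; twig}, $P\cdot E\geq u-2+t/2\geq0$.

Suppose that $P\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $\Gamma\not\subset D$, and $\Gamma$ is a $(-1)$-curve with $(\tC+\Delta)\cdot\Gamma<1$. So the only components of $D$ that it meets lie in twigs. It does meet $D$, because $U$ is affine.

Contracting the twigs gives a dlt pair $(\bar X,\bar D)$, and $P$ is the pull-back of $K_{\bar X}+\bar D$. The image of $\Gamma$ is negative on this effective class. It therefore has negative self-intersection, and it can be contracted to a point $o$. By \cite[Lemma~3.38]{KM98}, the new pair is plt near $o$. Thus $o$ is at worst a quotient singularity, and the boundary is smooth at $o$ by \cite[Proposition~5.51]{KM98}.

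Each maximal twig meeting $\Gamma$ contributes a different branch of the boundary through $o$. So there is just one such twig. The fiber of $X$ over $o$ is a tree with normal crossings, so $\Gamma\cdot D=1$. Hence $\Gamma\cap U$ is an affine line.
\end{proof}

The second lemma is an exercise in adjunction. Closely related inequalities for fibered rational surfaces appear in \cite{KK05}.

\begin{lemm}\label{lemm; volume}
Let $C$ be irreducible of genus $g\geq2$ and gonality $\gamma$. Then $v(C)\geq\frac{\gamma-2}{\gamma+1}(2g-2)$. If $\gamma\geq3$, then also $v(C)\geq g-2$.
\end{lemm}

\begin{proof}
Contract $(-1)$-curves disjoint from $\tC$ for as long as possible. This gives $\sigma\colon X\to X_0$ and a smooth curve $C_0=\sigma(\tC)$. The class $Z=K_{X_0}+C_0$ is effective, and $Z\cdot C_0=2g-2$. A curve negative on $Z$ would be a $(-1)$-curve disjoint from $C_0$. So $Z$ is nef and $v(C)=Z^2$.

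Put $t=3/(\gamma+1)\leq1$. We claim that $K_{X_0}+tC_0$ is pseudo-effective. Let $X'$ be a smooth blow-down of $X_0$, and let $C'$ be the image of $C_0$. Consider an extremal ray on which $K_{X'}+tC'$ is negative. If $C'$ were negative on this ray, it would span the ray and have $C'^2<0$. This would give $(K_{X'}+tC')\cdot C'\geq2p_a(C')-2>0$, a contradiction. So the ray is $K_{X'}$-negative.

By Mori's theorem, we may therefore contract such rays one at a time and keep the surface smooth. If the claim fails, the process ends with a $\PP^1$-bundle on whose fibers $C'$ has degree less than $2/t$, or with $\PP^2$ and $\deg C'<3/t$. The first case gives $\gamma<2(\gamma+1)/3$. The second gives $\gamma\leq\deg C'-1<\gamma$. Both are impossible, so the claim holds. Consequently
\[
Z^2=Z\cdot(K_{X_0}+tC_0)+(1-t)Z\cdot C_0\geq(1-t)(2g-2).
\]

If $\gamma\geq3$, then $Z$ is nef and big. Kawamata--Viehweg vanishing and Riemann--Roch give $0\leq h^0(K_{X_0}+Z)=Z^2-g+2$.
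\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo; gonality}]
The estimates for $v(C)$ are Lemma~\ref{lemm; volume}. For even $d$, the bound on $\nu(C)$ is Proposition~\ref{prop; third}. Suppose that $U$ contains no affine line. By Lemma~\ref{lemm; nef},
\[
P^2=\vol(P)\geq\vol(K+\tC)=v(C).
\]
If $v(C)>0$, we apply Proposition~\ref{prop; first}, noting that $d\geq4$ because $g\geq2$. If $v(C)=0$, the bound follows from Theorem~\ref{theo; Zhang}.
\end{proof}

\begin{rema}\label{rema; odd}
With no assumption on $d$ or $U$, every irreducible curve of genus $g\geq2$ satisfies
\[
\nu(C)\leq\chi(U)-\frac{v(C)+2}4+\frac{3d}{4(\gamma+1)} .
\]
To see this, keep the notation of the proof of Lemma~\ref{lemm; volume}, and let $j$ be the number of blow-downs in $\sigma$. Every $\pi$-exceptional $(-1)$-curve meets $\tC$. So each of the $j$ total exceptional divisors of $\sigma$ has positive degree on $H$. Since $K_{X_0}+tC_0$ is pseudo-effective, we get $j\leq(K+t\tC)\cdot H=td-3$.

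For the same reason, $K+\tC$ is nonnegative on the $\pi$-exceptional curves. Lemma~\ref{lemm; nef} then gives
\[
P^2=(K+\tC)^2+\Delta\cdot(P+K+\tC)\geq v(C)-j\geq v(C)+3-td .
\]
Now apply Proposition~\ref{prop; first} if $P^2>0$, and Theorem~\ref{theo; Zhang} otherwise.
\end{rema}

\end{document}
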